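\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Bubble towers in low dimensions]{Nonexistence and existence of bubble towers for the Brezis--Nirenberg problem in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded sequences of solutions of
\[
-\Delta u=\lambda u+|u|^{2^*-2}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,
\]
in a smooth bounded domain of $\R^N$, with $3\le N\le 6$ and $\lambda$ bounded.

Our main theorem says that standard bubbles can concentrate on top of another one only if at least five of them, with comparable speeds, form a balanced configuration of point charges. In particular there are no solutions
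\[
u=u_0\pm PU_{\delta_1,\xi}\pm\dots\pm PU_{\delta_k,\xi}+w,\qquad \delta_k\ll\dots\ll\delta_1\to0,
\]
for any $k\ge2$, the only assumption on $w$ being that it tends to zero in $H^1_0(\Omega)$.

We also prove that a hypothesis on the profiles is needed: for $N=4,5,6$ and $\lambda\to0$, the ball carries towers of every height made of sign-changing bubbles. A last result concerns the speeds of bubbles with unrelated centers.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the concentration of solutions of the problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\lambda u+|u|^{p-1}u&\hbox{in }\Omega,\\
u=0&\hbox{on }\partial\Omega,
\end{cases}
\end{equation}
introduced by Brezis and Nirenberg \cite{BN}. Here $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$, $p=2^*-1$ and $2^*=\frac{2N}{N-2}$.

For sign-changing solutions there is a sharp difference between $N\ge7$ and $N\le6$. In a ball and for small $\lambda>0$, radial nodal solutions exist in the first case \cite{CSS} and not in the second \cite{ABP}. When they exist, they look like towers of bubbles as $\lambda\to0$ \cite{Ia}. For $N\ge7$ such towers were then built in symmetric domains \cite{IV} and in general domains \cite{Pr1}.

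In dimensions $4,5,6$, Iacopetti and Pacella \cite{IP} excluded solutions $PU_{\delta_1,\xi}-PU_{\delta_2,\xi}+w$ with $\delta_2=o(\delta_1)$ and $\lambda\to0$. Besides the smallness of $w$ in $H^1_0$, they required the local pointwise bounds $|w|=o(\delta_1^{-(N-2)/2})$ and $|\nabla w|=o(\delta_1^{-N/2})$. Dammak \cite{Da} extended this to all low-energy nodal solutions, that is, to two bubbles with arbitrary centers. Two bubbles in dimension three are treated in \cite{BEP}, and radial solutions in \cite{AGGPV}. The recent low-dimensional blow-up analyses \cite{CAP,HLWW} concern a single bubble.

These results suggest that in dimensions $4,5,6$ no bounded sequence of solutions with $\lambda\to0$ contains a tower. We shall show that this statement is false. We shall also find an obstruction to towers which holds for any number of bubbles and for bounded $\lambda$.

We need some notation. Put $m=\frac{N-2}{2}$, $f(t)=|t|^{p-1}t$ and $\|u\|^2=\int_{\R^N}|\nabla u|^2$. We write $|u|_s$ for the $L^s$ norm and $\omega_N$ for the area of the unit sphere of $\R^N$. Functions in $H^1_0$ are extended by zero. A \emph{bubble} is a nonzero solution $Q\in D^{1,2}(\R^N)$ of $-\Delta Q=f(Q)$. We set
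\[
Q_{\delta,\xi}(x)=\delta^{-m}Q\Big(\frac{x-\xi}{\delta}\Big),\qquad q(Q)=\frac1{(N-2)\omega_N}\int_{\R^N}f(Q),
\]
and call $q(Q)$ the \emph{charge} of $Q$. The \emph{standard} bubbles are $\pm U$, where $U(x)=[N(N-2)]^{m/2}(1+|x|^2)^{-m}$. They have no zeros, and their charge is not zero.

Let $u_n$ solve \eqref{BN} with $\lambda=\lambda_n$ bounded, and let $\|u_n\|$ be bounded. By Struwe's theorem (\cite{St}, see also \cite{CP}), along a subsequence
\begin{equation}\label{dec}
u_n=u_0+\sum_{l=1}^kQ^l_{\delta_l,\xi_l}+w_n,\qquad\|w_n\|\to0,
\end{equation}
where $u_0\in H^1_0(\Omega)$, the $Q^l$ are bubbles, and $\delta_l=\delta_{l,n}\to0$, $\xi_l=\xi_{l,n}\in\Omega$ satisfy
\begin{equation}\label{orth}
\frac{\dist(\xi_l,\partial\Omega)}{\delta_l}\to\infty,\qquad
\frac{\delta_i}{\delta_j}+\frac{\delta_j}{\delta_i}+\frac{|\xi_i-\xi_j|^2}{\delta_i\delta_j}\to\infty\quad(i\ne j).
\end{equation}
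Replacing each bubble by its projection $PQ^l_{\delta_l,\xi_l}$ on $H^1_0(\Omega)$ changes $w_n$ by $o(1)$. Throughout we pass to subsequences, so that all the points and ratios we meet have limits, possibly infinite.

We say that the $j$-th bubble \emph{lies on} the $i$-th if
\[
\delta_j=o(\delta_i),\qquad |\xi_j-\xi_i|=O(\delta_i).
\]
In this case we put $y_j=\lim(\xi_j-\xi_i)/\delta_i$, and we say that $(u_n)$ \emph{contains a tower}. Among the bubbles lying on the $i$-th, those whose $\delta_j$ has the largest order form its \emph{first floor}.

Finally, $\nu\ge2$ distinct points $x_j\in\R^N$, charges $q_j\neq0$ and a number $b\in\R$ form a \emph{balanced configuration} if, for every $i$,
\begin{equation}\label{bal}
b+\sum_{j\ne i}\frac{q_j}{|x_j-x_i|^{N-2}}=0,\qquad\sum_{j\neq i}q_j\frac{x_j-x_i}{|x_j-x_i|^N}=0 .
\end{equation}

\begin{teo}\label{main}
Let $3\le N\le6$, let $(\lambda_n)$ be bounded, and let $u_n$ be solutions of \eqref{BN} satisfying \eqref{dec} and \eqref{orth}. Suppose that the $i$-th bubble has a nonempty first floor $\F$, and that
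\begin{equation}\label{hyp}
Q^i(y_j)\neq0\quad\hbox{and}\quad q(Q^j)\ne0\qquad\hbox{for all }j\in\F .
\end{equation}
Then there are $j\in\F$, a set $\F'\subset\F$ and a scale $r=o(\delta_i)$ such that the points $x_l=\lim(\xi_l-\xi_j)/r$, $l\in\F'$, form a balanced configuration. Its charges are positive multiples of the $q(Q^l)$, and $b$ is a nonnegative multiple of $Q^i(y_j)$.

In particular $\F$ has at least five elements. Moreover, among the numbers $Q^i(y_j)$ and $q(Q^l)$, $l\in\F'$, at least two are positive and at least two are negative.
\end{teo}

Nothing is assumed about $u_0$, about the remaining bubbles, or about the pointwise size of $w_n$. Since \eqref{hyp} always holds for standard bubbles, we obtain at once:

\begin{cor}\label{cor}
Let $3\le N\le 6$, let $(\lambda_n)$ be bounded, and let all the bubbles in \eqref{dec} be standard. Then $(u_n)$ contains no tower in each of the following cases:
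\begin{itemize}
\item[(i)] no five of the $\delta_l$ are of the same order;
\item[(ii)] at most one bubble is negative, or at most one is positive;
\item[(iii)] $k\le5$.
\end{itemize}
In particular, for $\xi\in\Omega$, $k\ge2$ and any signs $\kappa_l=\pm1$, there are no solutions $u_0+\sum_{l=1}^k\kappa_lPU_{\delta_l,\xi}+w_n$ with $\delta_1\to0$, $\delta_{l+1}=o(\delta_l)$ and $\|w_n\|\to0$.
\end{cor}

The bound $N\le6$ is optimal by \cite{IV,Pr1}. The proof applies Pohozaev identities on small spheres, as in \cite{IP} and in Druet's analysis of positive solutions \cite{Dr}. The pointwise hypotheses of \cite{IP} are replaced by an a priori estimate. Estimates of this kind are known \cite{DHR,Pr2,CP}, and we give a short proof of the one we need.

In Section 4 we show that \eqref{hyp} cannot be dropped. For $N=4,5,6$ and every $k$, the ball carries solutions which, as $\lambda\to0$, are towers of $k$ concentric sign-changing bubbles (Theorem \ref{exist}). This disproves the general nonexistence statement in all three dimensions.

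In Section 5 we allow unrelated centers, which may approach the boundary. For $N=4,5$ we extend the result of \cite{Da} from two bubbles to any number of bubbles with pairwise different speeds, and for $N=6$ we obtain a partial extension (Theorem \ref{speeds}).

One case remains open. We do not know whether a tower of standard bubbles can exist when its first floor has five or more elements. Conditions \eqref{bal} alone cannot exclude it, because they do have a solution in $\R^6$ (Remark \ref{eleven}).

\section{Some preliminary results}
Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^N$, so that $\Gamma*U_{\delta,\xi}^p=U_{\delta,\xi}$. Let $\Lambda$ be the first Dirichlet eigenvalue of $\Omega$. We recall that
\begin{equation}\label{green}
0\le(-\Delta-\mu)^{-1}\varphi\le K\,\Gamma*\varphi\qquad\hbox{for }\varphi\ge0,\quad 0\le\mu\le\Lambda/2,
\end{equation}
where the inverse is taken in $H^1_0(\Omega)$ and $K=K(\Omega)$. Indeed the Dirichlet heat kernel is bounded by the Gaussian one, and by $Ce^{-\Lambda t}$ for $t\ge1$.

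\begin{lem}\label{point}
Given $N\ge3$ and $K\geq 1$, there is $\eta>0$ with the following property. Let $U_1,\dots,U_k$ be functions of the form $U_{\delta,\xi}$, let $\Theta$ be their sum, let $A>0$, and let $0\le v\in L^{2^*}(\R^N)$. If
\[
v\le K\,\Gamma*v^p+K\Theta\qquad\hbox{and}\qquad|(v-A\Theta)^+|_{2^*}\le\eta,
\]
then $v\le C\Theta$, where $C$ depends only on $N,K,k,A$.
\end{lem}

\begin{proof}
Put $w=(v-A\Theta)^+$ and $V=(2w)^{p-1}$. Where $v>2A\Theta$ we have $v\le2w$, so $v^p\le Vv+(2A\Theta)^p$ everywhere. Hence
\begin{equation}\label{lin}
v\le Tv+C\Theta,\qquad T\varphi:=K\,\Gamma*(V\varphi).
\end{equation}
Fix $l$, and identify $\R^N$ with $\mathbb S^N$ by the stereographic projection $x\mapsto X$ adapted to the center and scale of $U_l$. Then $U_l^{2^*}dx$ is a constant multiple of the surface measure, and
\begin{equation}\label{sphere}
\frac{\Gamma*g}{U_l}(X)=c_N\int_{\mathbb S^N}|X-Y|^{2-N}\,\frac{g}{U_l^p}(Y)\,dY .
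\end{equation}
Let $[\varphi]_{l,s}$ be the norm of $\varphi/U_l$ in $L^s(U_l^{2^*}dx)$. In particular $[\varphi]_{l,2^*}=|\varphi|_{2^*}$. The norm of $V/U_l^{p-1}$ in $L^{N/2}(U_l^{2^*}dx)$ equals $|V|_{N/2}\le(2\eta)^{p-1}$. By \eqref{sphere} and the inequalities of H\"older and Hardy--Littlewood--Sobolev,
\[
[T\varphi]_{l,s}\le C(N,s)K\eta^{p-1}[\varphi]_{l,s}\qquad\hbox{for }\tfrac N{N-2}<s<\infty .
\]
Choose $\eta$ so that this constant is at most $1/2$ for $s=2^*$ and for $s=pN$. Then $T^jv\to0$ in $L^{2^*}$, and iterating \eqref{lin} gives
\[
v\le C\sum_lv_l,\qquad v_l:=\sum_{j\ge0}T^jU_l,\qquad[v_l]_{l,pN}\le C .
\]
Thus $(v_l/U_l)^p$ is bounded in $L^N(\mathbb S^N)$. The kernel in \eqref{sphere} belongs to $L^{N/(N-1)}$, so $\Gamma*v_l^p\le CU_l$. Inserting $v\le C\sum_l v_l$ in the first hypothesis concludes the proof.
\end{proof}

Taking $v=|Q|$, $\Theta=U$ and $A$ large, we recover the known bound $|Q|\le CU$ for every bubble. In particular the charge is well defined.

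Now let $u_n$ be as in \eqref{dec}--\eqref{orth}, with $(\lambda_n)$ bounded. Write $U_l=U_{\delta_l,\xi_l}$ for $l\ge1$, and $U_0=U$. Observe that
\begin{equation}\label{far}
\hbox{if $l\neq i$ does not lie on $i$, then }\ U_l=o(\delta_i^{-m})\ \hbox{ on }B_{R\delta_i}(\xi_i)\hbox{ for every }R .
\end{equation}
This is clear for $l=0$. For $l\geq1$, \eqref{orth} gives $\delta_l/\delta_i\to\infty$ or $|\xi_l-\xi_i|/\delta_i\to\infty$, and $U_l\le C(\delta_l+|x-\xi_l|)^{-m}$.

We shall work in one of two settings:
\begin{itemize}
\item[(I)] in general, we put $J=\{0,\dots,k\}$ and $\mu_n=0$;
\item[(II)] if $u_0=0$ and $0<\lambda_n\to0$, we may instead put $J=\{1,\dots,k\}$ and $\mu_n=\lambda_n$.
\end{itemize}

\begin{lem}\label{split}
In either setting $u_n=\sum_{l\in J}z_l$, with $z_l=z_{l,n}\in H^1_0(\Omega)$ and $|z_l|\le CU_l$. Along a subsequence, for each $l\ge1$:
\begin{itemize}
\item[(a)] $\delta_l^mz_l(\xi_l+\delta_l\,\cdot)\to Q^l$ locally uniformly.
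\item[(b)] Let $\delta_l=o(r)$ and $r=O(\dist(\xi_l,\partial\Omega))$. Let $D$ be the limit of $(\Omega-\xi_l)/r$, which is $\R^N$, a half-space or a rescaled copy of $\Omega$. Then
\[
r^{2m}\delta_l^{-m}z_l(\xi_l+r\,\cdot)\to q(Q^l)\,G_D\qquad\hbox{in }C^1_{loc}(\overline D\setminus\{0\}),
\]
where $G_D=|x|^{2-N}-H_D$ is the Green function of $D$ with pole at $0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g_n=f(u_n)+(\lambda_n-\mu_n)u_n$, so that $u_n=(-\Delta-\mu_n)^{-1}g_n$. In setting (I) we have $|g_n|\le C(|u_n|^p+U_0^p)$, and in setting (II) we have $|g_n|=|u_n|^p$. By \eqref{green} and \eqref{dec}, Lemma \ref{point} applies to $v=|u_n|$ and $\Theta=\sum_JU_l$, for a fixed large $A$ and all large $n$. Therefore $|g_n|\le C\sum_JU_l^p$. Define
\[
g_{l,n}=g_n\,\frac{U_l^p}{\sum_{j\in J}U_j^p},\qquad z_l=(-\Delta-\mu_n)^{-1}g_{l,n}.
\]
Then $u_n=\sum_J z_l$ and $|g_{l,n}|\le CU_l^p$. By \eqref{green}, $|z_l|\le CU_l$.

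Fix $l\geq 1$. For $j\ne l$ the functions $\delta_l^mU_j(\xi_l+\delta_l\,\cdot)$ tend to zero a.e., whether or not $j$ lies on $l$. Hence, along a subsequence,
\begin{equation}\label{ae}
\delta_l^mu_n(\xi_l+\delta_l\,\cdot)\to Q^l,\qquad\delta_l^{m+2}g_{l,n}(\xi_l+\delta_l\,\cdot)\to f(Q^l)\qquad\hbox{a.e.},
\end{equation}
and the second sequence is dominated by $CU^p$.

By elliptic estimates, the functions in (a) converge locally uniformly to a solution of $-\Delta z=f(Q^l)$ with $|z|\le CU$. This solution is $Q^l$.

The functions in (b) are bounded by $C|x|^{2-N}$. Their source terms $r^N\delta_l^{-m}g_{l,n}(\xi_l+r\,\cdot)$ converge to the Dirac mass at $0$ of weight $\int f(Q^l)$, and tend to zero uniformly away from $0$. Also $\mu_nr^2\to0$. Interior and boundary estimates give $C^1$ convergence away from $0$. The limit vanishes on $\partial D$ and at infinity, so it equals $q(Q^l)G_D$.
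\end{proof}

The next lemma is the limit form of the Pohozaev identities.

\begin{lem}\label{poho}
Let $\delta=o(r)$ and $\lambda_nr^2\to0$, and put $\tilde u_n=r^{2m}\delta^{-m}u_n(\xi+r\,\cdot)$, where $\xi=\xi_n$. Let $\tilde u_n$ be defined near $\overline{B_\rho(a)}$, and suppose that, in $C^1$ near $\partial B_\rho(a)$,
\[
\tilde u_n\to h=q|x-a|^{2-N}+H,
\]
with $H$ harmonic near $\overline{B_\rho(a)}$. Then
\[
q\nabla H(a)=0,\qquad\lambda_n\Big(\frac r\delta\Big)^{2m}\int_{B_{\rho r}(\xi+ra)}u_n^2\ \longrightarrow\ -2m^2\omega_N\,qH(a).
\]
\end{lem}

\begin{proof}
We may take $a=0$. We have $-\Delta\tilde u_n=(\delta/r)^2f(\tilde u_n)+\lambda_nr^2\tilde u_n$, and both coefficients tend to zero. Multiply by $\nabla\tilde u_n$, and by $x\cdot\nabla\tilde u_n+m\tilde u_n$, and integrate over $B_\rho$. With $\mathbf n$ the outer normal, we get in the limit
\begin{align*}
0&=\int_{\partial B_\rho}\Big(\partial_{\mathbf n} h\,\nabla h-\tfrac12|\nabla h|^2\,\mathbf n\Big),\\
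\lim\lambda_nr^2\int_{B_\rho}\tilde u_n^2&=\int_{\partial B_\rho}\Big(\rho(\partial_{\mathbf n} h)^2-\tfrac\rho2|\nabla h|^2+m\,h\,\partial_{\mathbf n} h\Big).
\end{align*}
As $h$ is harmonic in the punctured ball, the right-hand sides do not change when $\rho$ decreases. Letting $\rho\to0$, we find that they equal $-2m\omega_Nq\nabla H(0)$ and $-2m^2\omega_NqH(0)$. A change of variables gives the statement.
\end{proof}

When we use this lemma, $\tilde u_n$ will converge locally uniformly outside a finite set. By its equation it then converges in $C^1_{loc}$ there, and we always choose $\rho$ so that the sphere avoids that set.

\begin{prop}\label{five}
A balanced configuration has $\nu\ge5$. Among $b,q_1,\dots,q_\nu$, at least two numbers are positive and at least two are negative.
\end{prop}

\begin{proof}
Let $h=b+\sum_jq_j|x-x_j|^{2-N}$. Conditions \eqref{bal} say that $h-q_i|x-x_i|^{2-N}=O(|x-x_i|^2)$ near each $x_i$. Suppose that $b=0$, and move $x_\nu$ to the origin. The Kelvin transform of $h$ is
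\[
q_\nu+\sum_{j<\nu}q_j|x_j|^{2-N}\big|x-x_j/|x_j|^2\big|^{2-N},
\]
and it has the same property at its $\nu-1$ poles. So it is enough to prove both claims for solutions of \eqref{bal} with $b\ne0$ and $\nu\ge1$.

Put $a_{ij}=q_iq_j|x_i-x_j|^{-N}$ for $i\neq j$, and $a_{ii}=0$. From \eqref{bal} we get
\[
\sum_ja_{ij}(|x_j|^2-|x_i|^2)=-bq_i,\qquad\sum_ja_{ij}(|x_j|^2x_i-|x_i|^2x_j)=-bq_ix_i .
\]
The summands are antisymmetric in $i,j$. Summing over $i$ gives
\begin{equation}\label{mom}
\sum_jq_j=0,\qquad\sum_jq_jx_j=0 .
\end{equation}
So both signs occur among the $q_j$. If some $q_i$ were the only number of its sign among $b,q_1,\dots,q_\nu$, the first equation in \eqref{bal} would fail. This proves the claim about the signs.

By \eqref{mom} the points are affinely dependent. Hence $\nu\ge3$, and their affine span has dimension at most $\nu-2$. Suppose that this dimension is $\nu-2$. Then, for each $i$, the vectors $x_j-x_i$, $j\ne i$, satisfy only one linear relation up to a factor. Comparing $\sum_jq_j(x_j-x_i)=0$ with the second equation in \eqref{bal}, we see that $|x_j-x_i|$ does not depend on $j$. The points are then the vertices of a regular simplex, which are affinely independent. This is a contradiction.

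For $\nu\le4$ the only case left is that of four points $x_1<x_2<x_3<x_4$ on a line. By \eqref{bal} and \eqref{mom}, the function
\[
\phi(t)=q_2\Big(\frac{x_2-x_1}{x_3-x_1}\Big)^t+q_3+q_4\Big(\frac{x_4-x_1}{x_3-x_1}\Big)^t
\]
vanishes at $t=1-N$ and at $t=1$. So it is not strictly monotone, and $q_2,q_4$ have the same sign, say positive. Then $q_3<0$ and $\phi$ is strictly convex, whence $-q_1=\phi(0)<0$. Thus $q_1q_3<0$. The same argument at $x_4$ shows that $q_3$ and $q_1$ have the same sign, a contradiction.
\end{proof}

\section{Proof of the nonexistence result}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We use setting (I) and take $i=1$. Let $\delta$ be one of the $\delta_l$, $l\in\F$, which are all of the same order. Define
\[
r=\min\Big\{\sqrt{\delta\delta_1},\ \min_{l,l'\in\F,\ l\ne l'}|\xi_l-\xi_{l'}|\Big\}.
\]
By \eqref{orth}, $\delta=o(r)$. Moreover $r=o(\delta_1)$. If $r<\sqrt{\delta\delta_1}$, let $j$ belong to a pair realizing the minimum. Otherwise let $j$ be any element of $\F$. Put
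\[
\F'=\{l\in\F:|\xi_l-\xi_j|=O(r)\},\qquad\tilde u_n=r^{2m}\delta^{-m}u_n(\xi_j+r\,\cdot).
\]
The points $x_l=\lim(\xi_l-\xi_j)/r$, $l\in\F'$, have mutual distances at least $1$. The domains of the $\tilde u_n$ exhaust $\R^N$.

We compute the limit of $\tilde u_n$ by rescaling each term of $u_n=\sum_J z_l$.
\begin{itemize}
\item By Lemma \ref{split}(a), $z_1$ gives the constant $b=Q^1(y_j)\lim\big(r^2/(\delta\delta_1)\big)^m$.
\item If $l\neq1$ does not lie on the first bubble, $z_l$ gives $0$, by \eqref{far} and $r^{2m}\delta^{-m}\le\delta_1^m$.
\item If $l\in\F'$, Lemma \ref{split}(b) shows that $z_l$ gives $q_l|x-x_l|^{2-N}$, with $q_l=q(Q^l)\lim(\delta_l/\delta)^m\neq0$.
\item In the remaining cases the rescaled term is at most $C(\delta_l/\delta)^m|x-(\xi_l-\xi_j)/r|^{2-N}$. Either $\delta_l=o(\delta)$, or $l\in\F\setminus\F'$. So it tends to zero locally uniformly, away from at most one point.
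\end{itemize}
Hence, locally uniformly outside a finite set,
\[
\tilde u_n\to h=b+\sum_{l\in\F'}q_l|x-x_l|^{2-N}.
\]

Next we show that the term containing $\lambda_n$ is negligible. This is the only place where $N\le6$, that is $m\le2$, is used. For these dimensions $\int_{B_R}U^2\le CR^{2-m}$ for $R\ge1$. So, if $l$ lies on the first bubble, the integral of $U_l^2$ over any ball of radius $r$ is at most $C\delta_l^mr^{2-m}\le C\delta^mr^{2-m}$. Let $B$ be a ball of radius at most $r$, at distance $O(r)$ from $\xi_j$. On $B$ all the other $U_l$ are $O(\delta_1^{-m})$. Since $r^2\le\delta\delta_1$, we obtain
\[
\Big(\frac r\delta\Big)^{2m}\int_Bu_n^2\le C\big(r^{m+2}\delta^{-m}+r^2\big)\le C\big(\delta^{1-m/2}\delta_1^{1+m/2}+r^2\big)\to0 .
\]

Now apply Lemma \ref{poho} around each $x_l$, $l\in\F'$, with $\rho<1$. As $q_l\neq0$, the function $h-q_l|x-x_l|^{2-N}$ vanishes at $x_l$ together with its gradient. These are the equations \eqref{bal}.

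It remains to see that $\F'$ has at least two elements. If $r<\sqrt{\delta\delta_1}$, this follows from the choice of $j$. If $r=\sqrt{\delta\delta_1}$, then $b=Q^1(y_j)\neq0$, and the first equation in \eqref{bal} cannot hold with a single point. So the configuration is balanced, and Proposition \ref{five} gives the last assertions.
\end{proof}

\begin{rem}\label{eleven}
Balanced configurations exist for $N=6$. Take $b=11$, a charge $11$ at the origin, and charges $-1$ at the vertices $x_1,\dots,x_{11}$ of a regular polygon inscribed in a unit circle centered at the origin. The identity $\sum_{j=1}^{n-1}\sin^{-4}(\pi j/n)=(n^2-1)(n^2+11)/45$ gives
\[
\sum_{j\ne i}|x_j-x_i|^{-4}=\frac{120\cdot132}{16\cdot45}=22 .
\]
The first equation in \eqref{bal} reads $11-11=0$ at the origin and $11+11-22=0$ at a vertex. By symmetry, the second reduces to its radial component at a vertex, which is $-11+\frac12\cdot22=0$. We do not claim that this configuration comes from solutions of \eqref{BN}.
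\end{rem}

\section{About the hypothesis on the profiles}
Here we build towers for which \eqref{hyp} fails. We adapt the minimization scheme used in \cite{CSS} for radial solutions. We run it in classes of symmetric functions of the type used by Ding \cite{Di} and Clapp \cite{Cl}, where bubbles vanish at the origin and decay faster than $U$. Fast-decaying bubbles were used for another purpose in \cite{SWY}.

Define a compact group $\G\subset O(N)$, an orthogonal involution $\tau$ and an open cone $\Sigma$ as follows.
\begin{itemize}
\item If $N=4,6$, write $x=(y,z)\in\R^{N/2}\times\R^{N/2}$. Let $\G=O(N/2)\times O(N/2)$, $\tau(y,z)=(z,y)$ and $\Sigma=\{|y|>|z|\}$.
\item If $N=5$, identify $\R^5$ with the traceless symmetric $3\times3$ matrices. Let $\G=SO(3)$ act by conjugation, and let $\tau x=-x$ and $\Sigma=\{\det x>0\}$.
\end{itemize}
In all cases $\tau$ normalizes $\G$, and every $\G$-orbit other than $\{0\}$ is infinite. The cone $\Sigma$ is connected and $\G$-invariant, and $\R^N$ is the disjoint union of $\Sigma$, $\tau\Sigma$ and $\partial\Sigma$. The set $\partial\Sigma\setminus\{0\}$ is a smooth hypersurface. Finally $\tau x\in\G x$ for $x\in\partial\Sigma$; for $N=5$ this holds because such an $x$ has eigenvalues $t,0,-t$.

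\begin{teo}\label{exist}
Let $N=4,5,6$, and let $\Omega\ni0$ be invariant under $\G$ and $\tau$, for instance a ball centered at $0$. For every $k\ge1$ and all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{BN} with the following property. Every sequence $\lambda_n\to0$ has a subsequence along which
\[
u_{\lambda_n}=\sum_{j=1}^kQ^j_{\delta_j,0}+w_n,\qquad\|w_n\|\to0,\qquad\delta_1\to0,\qquad\delta_{j+1}=o(\delta_j),
\]
where the $Q^j$ are sign-changing bubbles with $Q^j(0)=0$ and $q(Q^j)=0$.
\end{teo}

Let $X$ and $X_\Omega$ be the spaces of $\G$-invariant functions in $D^{1,2}_0(\Sigma)$ and in $H^1_0(\Sigma\cap\Omega)$. For $0\le\lambda\le\Lambda/2$ put
\begin{gather*}
\A(u)=\|u\|^2-\lambda|u|_2^2,\qquad\B(u)=|u|_{2^*}^{2^*},\qquad I_\lambda=\tfrac12\A-\tfrac1{2^*}\B,\\
R_\lambda=\A/\B^{2/2^*},\qquad E_\lambda=\tfrac1NR_\lambda^{N/2},\qquad S_*=\inf_{X\setminus\{0\}}R_0,\qquad c_\infty=\tfrac1NS_*^{N/2}.
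\end{gather*}

If $u$ is a critical point of $I_\lambda$ on $X_\Omega$, then $\bar u=u-u\circ\tau$ solves \eqref{BN}. Indeed it suffices to use $\G$-invariant test functions $\psi\in C_c^\infty(\Omega)$. For these, $\psi-\psi\circ\tau$ vanishes on $\partial\Sigma$, so its restriction to $\Sigma$ belongs to $X_\Omega$. By elliptic regularity $\bar u\in C^2(\Omega)$. The symmetries force $\bar u(0)=0$ and $\nabla\bar u(0)=0$, so
\begin{equation}\label{zero}
|u|\le C|x|^2,\qquad|\nabla u|\le C|x|\qquad\hbox{near }0 .
\end{equation}
In the same way, a nonzero critical point $Q$ of $I_0$ on $X$ extends to a bubble $\bar Q$, with $\bar Q(0)=0$ and $q(\bar Q)=0$. Its Kelvin transform is again such a critical point. Applying \eqref{zero} to it, we find
\begin{equation}\label{decay}
|Q|\le C|x|^{-N},\qquad|\nabla Q|\le C|x|^{-N-1}\qquad\hbox{near infinity}.
\end{equation}

\begin{lem}\label{ground}
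Let $0\le v_n\in X$ satisfy $\|v_n\|^2\to Nc_\infty$ and $\B(v_n)\to Nc_\infty$. Then, along a subsequence, $\|v_n-Q_{\delta_n,0}\|\to0$ for some $\delta_n>0$ and some $Q\in X$ with $E_0(Q)=c_\infty$, $I_0'(Q)=0$ and $Q>0$ in $\Sigma$. In particular such a $Q$ exists.
\end{lem}

\begin{proof}
A bounded sequence in $D^{1,2}(\R^N)$ which does not tend to zero in $L^{2^*}$ has a subsequence such that $\delta_n^mv_n(\xi_n+\delta_n\,\cdot)$ has a nonzero weak limit, for suitable $\delta_n,\xi_n$ \cite{Ge}. Hence $\int_{B_{R\delta_n}(\xi_n)}v_n^{2^*}\ge c>0$ for some $R$.

Suppose that $|\xi_n|/\delta_n\to\infty$. The orbit of $\lim\xi_n/|\xi_n|$ is infinite, so for large $n$ this ball has arbitrarily many disjoint images under $\G$. This contradicts the boundedness of $\B(v_n)$. We may therefore take $\xi_n=0$, and the weak limit $Q$ belongs to $X$.

Let $t=\B(Q)/(Nc_\infty)\in(0,1]$. The Brezis--Lieb lemma gives $1\ge t^{2/2^*}+(1-t)^{2/2^*}$. So $t=1$, the convergence is strong, and $Q$ is a minimizer with $\|Q\|^2=\B(Q)$. Thus $I_0'(Q)=0$, and $Q>0$ in $\Sigma$ by the strong maximum principle.
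\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{exist}]
Let $c_0=0$ and
\[
c_k=c_k(\lambda)=\inf\Big\{\sum_{j=1}^kE_\lambda(u_j):\ u_j\in X_\Omega\setminus\{0\},\ u_j\ge0,\ u_iu_j=0\hbox{ for }i\ne j\Big\}.
\]
We normalize minimizers by $\A(u_j)=\B(u_j)$. We prove by induction on $k\geq 1$ that, for all small $\lambda>0$:
\begin{quote}
$c_k<c_{k-1}+c_\infty$, the infimum $c_k$ is attained, and every minimizer can be ordered so that $\sum_j(-1)^ju_j$ is a critical point of $I_\lambda$ on $X_\Omega$.
\end{quote}

\emph{Step 1: the strict inequality.} Fix a small $\lambda>0$ and a minimizer $u_1,\dots,u_{k-1}$ for $c_{k-1}$ (none if $k=1$). By the inductive hypothesis each $u_j$ satisfies \eqref{zero}. Let $\zeta$ be a radial cut-off function equal to $1$ on $B_1$ and supported in $B_2$, and let $Q$ be as in Lemma \ref{ground}. For small $\delta$ the $k$ functions
\[
\Big(1-\zeta\Big(\frac{x}{2\sqrt\delta}\Big)\Big)u_j\quad(j<k),\qquad\zeta\Big(\frac x{\sqrt\delta}\Big)Q_{\delta,0}
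\]
are admissible for $c_k$. By \eqref{zero} and \eqref{decay}, each cut-off changes $\|\cdot\|^2$, $|\cdot|_2^2$ and $\B$ by $O(\delta^{(N+2)/2})$. Moreover $|Q_{\delta,0}|_2^2=\delta^2|Q|_2^2<\infty$. Hence, for some $c>0$,
\[
c_k\le c_{k-1}+c_\infty-c\lambda\delta^2+O(\delta^{(N+2)/2}).
\]
Since $(N+2)/2>2$, the strict inequality follows.

\emph{Step 2: $c_k$ is attained.} Take a minimizing sequence with $\B(u_{j,n})=1$. It is bounded, so we may assume that $u_{j,n}\to v_j$ weakly and a.e. By Step 1, $\lim R_\lambda(u_{j,n})<S_*$ for every $j$. With $t=\B(v_j)$, the Brezis--Lieb lemma gives
\[
\lim R_\lambda(u_{j,n})\ge\A(v_j)+S_*(1-t)^{2/2^*}.
\]
Hence $v_j\neq0$, and the right-hand side is at least $\min\{R_\lambda(v_j),S_*\}$. It follows that $R_\lambda(v_j)\le\lim R_\lambda(u_{j,n})$, so $(v_j)$ is a minimizer.

\emph{Step 3: two differential inequalities.} Let $(u_j)$ be a minimizer and put $\hat u_i=u_i-\sum_{j\neq i}u_j$. Following Conti, Terracini and Verzini \cite{CTV}, we show that
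\begin{equation}\label{ineq}
I_\lambda'(u_i)\varphi\le0\le I'_\lambda(\hat u_i)\varphi\qquad\hbox{for all }0\le\varphi\in H^1_0(\Sigma\cap\Omega).
\end{equation}
By averaging we may assume that $\varphi\in X_\Omega$. As a function of $(\A,\B)$, $E_\lambda$ has partial derivatives $\frac12$ and $-\frac1{2^*}$ where $\A=\B$. So, if $\A(v)-\A(u_j)$ and $\B(v)-\B(u_j)$ are $O(t)$, then
\begin{equation}\label{taylor}
E_\lambda(v)-E_\lambda(u_j)=I_\lambda(v)-I_\lambda(u_j)+O(t^2).
\end{equation}

Let $v_j=(u_j-t\varphi)^+$, with $t>0$ small. Then $\B(v_j)=\B(u_j)+O(t)$ and $\A(v_j)\le\A(u_j)+Ct$. Minimality gives $E_\lambda(v_j)\ge E_\lambda(u_j)$, and hence also $\A(v_j)\ge\A(u_j)-Ct$. So \eqref{taylor} applies. The negative part of $u_j-t\varphi$ is at most $t\varphi$, so $I_\lambda(v_j)\le I_\lambda(u_j-t\varphi)+O(t^2)$. Therefore $I_\lambda(u_j-t\varphi)-I_\lambda(u_j)\ge-Ct^2$, which gives the first inequality.

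For the second, keep $v_j$ for $j\ne i$ and redefine $v_i=(\hat u_i+t\varphi)^+$. These functions are admissible, $|v_i-u_i|\le t\varphi$, and $\hat u_i+t\varphi=v_i-\sum_{j\ne i}v_j$. Hence $\sum_j\A(v_j)=\sum_j\A(u_j)+O(t)$, so $\A(v_i)=\A(u_i)+O(t)$ as well. Summing \eqref{taylor} over $j$ and using minimality, we get $I_\lambda(\hat u_i+t\varphi)-I_\lambda(\hat u_i)\ge-Ct^2$. This proves \eqref{ineq}.

\emph{Step 4: asymptotic behavior.} Take any sequence $\lambda_n\to0$ and any corresponding minimizers $(u_j)$. We have $c_k<kc_\infty$ and $E_{\lambda_n}\ge(1-o(1))c_\infty$ on $X_\Omega\setminus\{0\}$. So Lemma \ref{ground} applies to each $u_j$, and along a subsequence
\begin{equation}\label{asym}
\|u_j-Q^j_{\delta_j,0}\|\to0,\qquad Q^j>0\hbox{ in }\Sigma .
\end{equation}
Since $u_j$ is supported in $\overline\Omega$, we have $\delta_j\to0$. Since $u_iu_j=0$, each ratio $\delta_i/\delta_j$ with $i\neq j$ tends to $0$ or $\infty$. We order the indices so that $\delta_{j+1}=o(\delta_j)$.

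By \eqref{ineq}, the maximum principle and \eqref{green}, $u_j\le K\,\Gamma*u_j^p$. Lemma \ref{point} then gives $u_j\le CU_{\delta_j,0}$.

\emph{Step 5: only consecutive components touch.} Fix $i$, and let $v_n=\delta_i^m\hat u_i(\delta_i\,\cdot)$ on $D=\Sigma\cap\{\frac12<|x|<4\}$. By Step 4, $v_n$ is uniformly bounded and tends to $Q^i$ in $H^1(D)$. Let $\psi_n$ solve
\[
-\Delta\psi_n=f(v_n)+\lambda_n\delta_i^2v_n\ \hbox{ in }D,\qquad\psi_n-v_n\in H^1_0(D).
\]
By \eqref{ineq}, $v_n\ge\psi_n$. The function $\psi_n-Q^i$ tends to zero in $H^1(D)$ and vanishes on $\partial\Sigma$, and its Laplacian tends to zero in $L^s(D)$ for all $s<\infty$. So it tends to zero in $C^1(\overline\Sigma\cap\{\frac34\le|x|\le3\})$. On this set $Q^i\ge c\dist(x,\partial\Sigma)$, by Hopf's lemma. Hence $v_n>0$ in $\Sigma\cap\{1<|x|<2\}$ for large $n$. This means that
\[
u_j=0\quad\hbox{in }\{\delta_i<|x|<2\delta_i\}\qquad\hbox{for all }j\ne i .
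\]
Let $v$ be the restriction of $u_j$ to $\{|x|<\delta_i\}$ if $j<i$, and to $\{|x|>2\delta_i\}$ if $j>i$. Then $v\in X_\Omega$, and $\|v\|\to0$ by \eqref{asym}. Testing the first inequality in \eqref{ineq} for $u_j$ with $v$ gives $\|v\|^2\le C\|v\|^{2^*}$. So $v=0$ for large $n$.

Consequently only $u_j$ and $u_{j+1}$ can be nonzero in $\{\delta_{j+1}<|x|<2\delta_j\}$. There $u=\sum_l(-1)^lu_l$ equals $\pm\hat u_j$ and $\hat u_j=-\hat u_{j+1}$, so \eqref{ineq} shows that $u$ solves the equation. In $\{|x|>\delta_1\}$ we have $\hat u_1=u_1$, and in $\{|x|<2\delta_k\}$ we have $\hat u_k=u_k$, so \eqref{ineq} gives the equation there too. These open sets cover $\R^N$. Hence $u$ is a critical point of $I_{\lambda_n}$ on $X_\Omega$ for large $n$.

The sequence $\lambda_n\to0$ and the minimizers were arbitrary, so the inductive claim holds for all small $\lambda$. The solutions $u_\lambda=\bar u$ have the required form by \eqref{asym}, with profiles $\pm\bar Q^j$.
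\end{proof}

\section{Concentration speeds for arbitrary centers}
We now drop the assumption that one bubble lies on another.

\begin{teo}\label{speeds}
Let $N=4,5,6$ and $0<\lambda_n\to0$. Let $u_n$ be solutions of \eqref{BN} satisfying \eqref{dec} and \eqref{orth}, with $u_0=0$ and $k\ge2$. Suppose that $Q^1$ and $Q^2$ are standard, that $\delta_2=o(\delta_1)$, and that $\delta_l=o(\delta_2)$ for $l\ge3$. Then $N=6$, and $\xi_1,\xi_2$ converge along a subsequence to two distinct points of $\Omega$.
\end{teo}

Thus, for $N=4,5$, $u_0=0$ and $\lambda_n\to0$, standard bubbles with pairwise different speeds can occur only if $k=1$.

\begin{proof}
We use setting (II). We write $q_l=q(Q^l)$, and $s\asymp t$ when $s/t$ stays between two positive constants.

\emph{Step 1: the first bubble.} Take $r=\dist(\xi_1,\partial\Omega)$. By Lemma \ref{split}, $r^{2m}\delta_1^{-m}u_n(\xi_1+r\,\cdot)\to q_1G_D$ outside a finite set. Lemma \ref{poho} gives $\nabla H_D(0)=0$, so $D$ is not a half-space. Hence $\xi_1$ tends to a point $\bar\xi\in\Omega$. Since $H_D(0)>0$, the same lemma gives
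\[
\lambda_n\int_{B}u_n^2\asymp\delta_1^{N-2},
\]
where $B$ is a ball centered at $\xi_1$ with radius bounded below.

If $N=5,6$, this integral is $\asymp\delta_1^2$, by \eqref{ae} and $|z_l|\le CU_l$. Let $N=4$. There is $R$ such that $|z_1|\ge\frac12|q_1|\delta_1|x-\xi_1|^{-2}$ for $R\delta_1\le|x-\xi_1|\le1/R$ and large $n$. Otherwise we would contradict Lemma \ref{split}(b) with $D=\R^4$. Moreover $|z_l|_2^2=o(\delta_1^2|\log\delta_1|)$ for $l\ge2$. So the integral is at least $c\,\delta_1^2|\log\delta_1|$. In conclusion,
\begin{equation}\label{lambda}
\lambda_n\asymp\delta_1^{N-4}\quad(N=5,6),\qquad\lambda_n|\log\delta_1|\le C\quad(N=4).
\end{equation}

\emph{Step 2: the second bubble.} Put
\[
\theta=\delta_2/\delta_1,\qquad L=|\xi_1-\xi_2|,\qquad d=\dist(\xi_2,\partial\Omega),\qquad\beta=|z_1(\xi_2)|.
\]
By Theorem \ref{main} the second bubble does not lie on the first, so $L/\delta_1\to\infty$. By Step 1, $L$ and $d$ cannot both tend to zero. Apply Lemma \ref{split}(b) to $z_1$, at scale $L$ if $L\to0$ and at scale $1$ otherwise. Using Hopf's lemma when $d\to0$, we get $\beta\asymp\delta_1^mL^{-2m}d$. Let
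\[
r=\min\big\{d,\ (\delta_2^m/\beta)^{1/(2m)}\big\}.
\]
Then $\delta_2=o(r)$, because $(\delta_2^m/\beta)^{1/(2m)}\ge cL\theta^{1/2}\geq c\,\delta_2\theta^{-1/2}$. Also $r=o(L)$: either $d\to0$ and $L\geq c$, or $d\geq c$ and $r\le CL\theta^{1/2}$.

Put $b=\lim r^{2m}\delta_2^{-m}z_1(\xi_2)\in[-1,1]$, and let $h$ be the limit of $r^{2m}\delta_2^{-m}u_n(\xi_2+r\,\cdot)$ outside a finite set. The terms $z_l$ with $l\ge3$ do not contribute to $h$. By Lemma \ref{split}(b), applied to $z_2$ and, as above, to $z_1$, we have $h=q_2|x|^{2-N}+H$, with two possibilities.
\begin{itemize}
\item If $r=o(d)$, then $H\equiv b$ and $|b|=1$.
\item If $d/r\to a\in[1,\infty)$, then $d\to0$. In suitable coordinates the limit domain is $\{x_N>-a\}$, and
\[
H=b\,(1+x_N/a)-q_2|x+2ae_N|^{2-N}.
\]
The condition $\nabla H(0)=0$ of Lemma \ref{poho} gives $b/a=-(N-2)(2a)^{1-N}q_2$. So $b$ and $q_2$ have opposite signs.
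\end{itemize}
In both cases $b\ne0$ and $H(0)\neq0$. The first fact gives
\begin{equation}\label{r}
r^{2m}d\asymp L^{2m}\theta^m,\qquad\hbox{and hence}\qquad r^{2m+1}\le C\theta^m .
\end{equation}
By Lemma \ref{poho}, the second shows that
\[
T_n=\lambda_n\Big(\frac r{\delta_2}\Big)^{2m}\int_{B_{\rho r}(\xi_2)}u_n^2
\]
has a finite nonzero limit, for a suitable $\rho<1$.

We now estimate $T_n$ directly. The contribution of $z_1$ is $O(\lambda_nr^2)=o(1)$. For the other terms we use $|z_l|\le CU_l$, \eqref{lambda} and \eqref{r}. If $N=4$,
\[
T_n\le C\lambda_nr^2\log(r/\delta_2)+o(1)\le C\theta^{2/3}(1+|\log\theta|)+o(1)\to0 .
\]
If $N=5$,
\[
T_n\le C\lambda_nr^3/\delta_2+o(1)\le Cr^3/\theta+o(1)\le C\theta^{1/8}+o(1)\to0 .
\]
Both cases are impossible, so $N=6$. Now \eqref{ae} also bounds the integral from below by $c\,\delta_2^2$, and we get
\[
1\asymp\lambda_nr^4/\delta_2^2\asymp r^4/\theta^2\asymp L^4/d .
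\]
Since $L$ and $d$ are bounded and cannot both tend to zero, neither does.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGGPV} A.L. Amadori, F. Gladiali, M. Grossi, A. Pistoia, G. Vaira, \emph{A complete scenario on nodal radial solutions to the Brezis Nirenberg problem in low dimensions}, Nonlinearity 34 (2021).
\bibitem{ABP} F.V. Atkinson, H. Brezis, L.A. Peletier, \emph{Nodal solutions of elliptic equations with critical Sobolev exponents}, J. Differential Equations 85 (1990).
\bibitem{BEP} M. Ben Ayed, K. El Mehdi, F. Pacella, \emph{Blow-up and nonexistence of sign changing solutions to the Brezis--Nirenberg problem in dimension three}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983).
\bibitem{CP} L. Carletti, B. Premoselli, \emph{A priori bounds for energy-bounded solutions of critical polyharmonic equations}, arXiv:2605.29690.
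\bibitem{CSS} G. Cerami, S. Solimini, M. Struwe, \emph{Some existence results for superlinear elliptic boundary value problems involving critical exponents}, J. Funct. Anal. 69 (1986).
\bibitem{CAP} H. Cheikh-Ali, B. Premoselli, \emph{Compactness results for sign-changing solutions of critical nonlinear elliptic equations of low energy}, arXiv:2412.00817.
\bibitem{Cl} M. Clapp, \emph{Entire nodal solutions to the pure critical exponent problem arising from concentration}, J. Differential Equations 261 (2016).
\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, \emph{An optimal partition problem related to nonlinear eigenvalues}, J. Funct. Anal. 198 (2003).
\bibitem{Da} Y. Dammak, \emph{A non-existence result for low energy sign-changing solutions of the Brezis--Nirenberg problem in dimensions 4, 5 and 6}, J. Differential Equations 263 (2017).
\bibitem{Di} W. Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. 107 (1986).
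\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003).
\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998).
\bibitem{HLWW} R. He, X. Liu, J. Wei, Y. Wu, \emph{A refined blow-up analysis of the Brezis--Nirenberg equation and its application: the one-bubble case for $N\ge4$}, arXiv:2607.11132.
\bibitem{Ia} A. Iacopetti, \emph{Asymptotic analysis for radial sign-changing solutions of the Brezis--Nirenberg problem}, Ann. Mat. Pura Appl. 194 (2015).
\bibitem{IP} A. Iacopetti, F. Pacella, \emph{A nonexistence result for sign-changing solutions of the Brezis--Nirenberg problem in low dimensions}, J. Differential Equations 258 (2015).
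\bibitem{IV} A. Iacopetti, G. Vaira, \emph{Sign-changing tower of bubbles for the Brezis--Nirenberg problem}, Commun. Contemp. Math. 18 (2016).
\bibitem{Pr1} B. Premoselli, \emph{Towers of bubbles for Yamabe-type equations and for the Br\'ezis--Nirenberg problem in dimensions $n\ge7$}, J. Geom. Anal. 32 (2022).
\bibitem{Pr2} B. Premoselli, \emph{A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations}, Int. Math. Res. Not. (2024).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
\bibitem{SWY} L. Sun, J. Wei, W. Yang, \emph{On Brezis' first open problem: a complete solution}, preprint (2025).
\end{thebibliography}

\end{document}
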